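\documentclass[10pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amscd}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{exmp}{Example}

\def\C{{\mathbb C}}
\def\Sn{{\mathfrak{S}_n}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Ind{\operatorname{Ind}}
\def\gr{\operatorname{gr}}

\begin{document}
\title{Polynomial Yokonuma--Temperley--Lieb algebras and a McKay correspondence for the strata of the discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Yokonuma--Temperley--Lieb algebra with framings of infinite order, together with its analogues of every rank $N$. We show that these algebras are Cohen--Macaulay, and we compute their global and graded dimensions. We then prove that the algebra of rank $N$ is a noncommutative resolution of the variety of polynomials with at most $N$ distinct roots. For the symmetric group, this extends the McKay correspondence of Buchweitz, Faber and Ingalls from the discriminant hypersurface to every codimension.
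\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $d$ and $n$, and a parameter $u$. The Yokonuma--Hecke algebra ${\rm Y}_{d,n}(u)$, which goes back to \cite{yo}, deforms the group algebra of $(\mathbb{Z}/d\mathbb{Z})\wr\Sn$. It has braiding generators $g_1,\ldots,g_{n-1}$ and commuting framing generators $t_1,\ldots,t_n$ of order $d$. For $n\geq 3$, Goundaroulis, Juyumaya, Kontogeorgis and Lambropoulou \cite{gjkl} imposed the Temperley--Lieb relation on the $g_i$, and called the resulting quotient the Yokonuma--Temperley--Lieb algebra ${\rm YTL}_{d,n}(u)$.

Chlouveraki and Pouchin \cite{cp} found the simple modules, the dimension and a basis of ${\rm YTL}_{d,n}(u)$. Their main difficulty was that a relation among the braiding generators forces relations among the framings, the simplest being
$$(t_i-t_j)(t_i-t_k)(t_j-t_k)=0.$$
These equations do not involve $d$. They say that the point $(t_1,\ldots,t_n)$ has at most two distinct coordinates. In this paper we drop the relations $t_i^d=1$ and determine the geometry that lies behind them.

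Let $A=\C[x_1,\ldots,x_n]\rtimes\Sn$. For $1\leq N\leq n$, we denote by $B_{n,N}$ the quotient of $A$ by the two-sided ideal generated by the antisymmetriser on $N+1$ letters, so that $B_{n,n}=A$. We call it the \emph{polynomial Yokonuma--Temperley--Lieb algebra of rank $N$}. For every $d$, we have
$$B_{n,2}/\langle x_1^d-1,\ldots,x_n^d-1\rangle\cong{\rm YTL}_{d,n}(1).$$
Let $X_{n,N}\subseteq\C^n$ be the set of points with at most $N$ distinct coordinates. The quotient $D_{n,N}=X_{n,N}/\Sn$ is the variety of monic polynomials of degree $n$ with at most $N$ distinct roots. It has dimension $N$, and $D_{n,n-1}$ is the discriminant hypersurface.

A \emph{noncommutative resolution} of a commutative ring $Z$ is an algebra of finite global dimension of the form $\End_Z(M)$, with $M$ faithful and finitely generated \cite{ditv}. Buchweitz, Faber and Ingalls \cite{bfi} constructed one for the discriminant of every finite group generated by reflections of order two. For $\Sn$, their theorem states that $B_{n,n-1}$ is Cohen--Macaulay, has finite global dimension, and is the endomorphism ring of $\C[X_{n,n-1}]$ over $\C[D_{n,n-1}]$. Their proof rests on matrix factorisations, and so is tied to codimension one. In higher codimension, the commutative rings $\C[X_{n,N}]$ are known to be Cohen--Macaulay, by work of Watanabe and Yanagawa \cite{wy}.

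We begin with the homological properties of $B_{n,N}$. Our tool is Kato's theory of standard modules for $A$ \cite{ka1,ka2,ka3}. It shows that the kernel of $B_{n,N+1}\to B_{n,N}$ is Cohen--Macaulay of dimension $N+1$. A descending induction on $N$ and the Littlewood--Richardson rule then give our first main result.

\medskip\noindent
{\bf Theorem 1.} {\em Let $1\leq N\leq n$. The algebra $B_{n,N}$ is a Cohen--Macaulay module of dimension $N$ over the ring of symmetric polynomials. Extension groups of $B_{n,N}$-modules are the same over $B_{n,N}$ and over $A$, and the global dimension of $B_{n,N}$ is $\min(n,N^2)$.}
\medskip

In particular, $B_{n,2}$ has global dimension $4$ for all $n\geq4$. We also express the graded dimension of $B_{n,N}$ through Kostka--Foulkes polynomials (Proposition \ref{hilb}).

We next turn to the action of $B_{n,N}$ on $\C[X_{n,N}]$. The key point is that, for $N<n$, the canonical dual of $B_{n,N}$ is generated by its $\Sn$-invariant elements. We trace this back to the fact that the cohomology of a Springer fibre of type $A$ is a quotient of the polynomial ring. It takes the place of matrix factorisations, and leads to the central result of the paper.

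\medskip\noindent
{\bf Theorem 2.} {\em Let $1\leq N<n$. The action of $A$ on $\C[X_{n,N}]$ induces an isomorphism
$$B_{n,N}\cong\End_{\C[D_{n,N}]}\big(\C[X_{n,N}]\big).$$
Thus $B_{n,N}$ is a noncommutative resolution of $\C[D_{n,N}]$.}
\medskip

As a consequence, we obtain a McKay correspondence: the partitions of $n$ with at most $N$ rows label the indecomposable summands of the maximal Cohen--Macaulay $\C[D_{n,N}]$-module $\C[X_{n,N}]$ (Corollary \ref{mckay}). In the last section we show that these resolutions deform to the corresponding quotients of the degenerate affine Hecke algebra (Theorem \ref{T3}).

Finiteness of the global dimension and the comparison of extension groups are formal consequences of Kato's work. What is new for $N<n-1$ is the Cohen--Macaulay property of the algebra, the value of its global dimension, and its description as an endomorphism ring. Our induction on depth resembles an argument of Atiyah in equivariant topology \cite{at}, and the last step in the proof of Theorem 2 is the dominant dimension method for double centralisers (see \cite{ksx}). We work over $\C$ and only with the symmetric group. We do not obtain new link invariants, which were the original motivation of \cite{gjkl}.

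\section{Partitions and Littlewood--Richardson coefficients}

We collect here the facts about representations of $\Sn$ that will be used later.

\subsection{Partitions}
We write $\mathcal{P}(n)$ for the set of partitions of $n$. For $\lambda\in\mathcal{P}(n)$, let $\ell(\lambda)$ be its number of rows and $\lambda'$ its transpose. We set $\mathcal{P}_N(n):=\{\lambda\in\mathcal{P}(n)\mid\ell(\lambda)\leq N\}$. The dominance order $\trianglerighteq$ satisfies
\begin{equation}\label{dom}
\mu\trianglerighteq\lambda\ \Longrightarrow\ \ell(\mu)\leq\ell(\lambda).
\end{equation}
The irreducible representation of $\Sn$ labelled by $\lambda$ is denoted by $E^\lambda$, with $E^{(n)}$ trivial. For $1\leq k\leq n$, consider the idempotents
$$e:=\frac1{n!}\sum_{w\in\Sn}w\qquad\text{and}\qquad\varepsilon_k:=\frac1{k!}\sum_{w\in\mathfrak{S}_k}{\rm sgn}(w)\,w$$
of $\C\Sn$, and put $\varepsilon_{n+1}:=0$. By the branching rule,
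\begin{equation}\label{kill}
\varepsilon_{N+1}E^\lambda=0\ \Longleftrightarrow\ \ell(\lambda)\leq N.
\end{equation}

\subsection{Littlewood--Richardson coefficients}
The coefficient $c^\lambda_{\alpha,\beta}$ is the multiplicity of $E^\alpha\boxtimes E^\beta$ in the restriction of $E^\lambda$. It vanishes unless the diagram of $\lambda$ contains that of $\alpha$, and it equals $1$ when $\lambda$ is the row-by-row sum $\alpha+\beta$. The following consequence of the Littlewood--Richardson rule is proved for columns in \cite[\S4.1]{cp}; tensoring with the sign gives the version for rows.

\begin{lem}\label{rows}
Let $\lambda^{(1)},\ldots,\lambda^{(j)}$ be partitions of total size $n$. The largest value of $\ell(\lambda)$ for which $E^\lambda$ occurs in the representation of $\Sn$ induced from $E^{\lambda^{(1)}}\boxtimes\cdots\boxtimes E^{\lambda^{(j)}}$ is $\sum_i\ell(\lambda^{(i)})$.
\end{lem}

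Let $V=\C x_1\oplus\cdots\oplus\C x_n$ be the permutation representation of $\Sn$.

\begin{lem}\label{wedge}
The largest $i$ such that $\Hom_{\Sn}(\Lambda^iV\otimes E^\lambda,E^\mu)\neq0$ for some $\lambda,\mu\in\mathcal{P}_N(n)$ is $\min(n,N^2)$.
\end{lem}

\begin{proof}
For $i>n$, we have $\Lambda^iV=0$. For $i\leq n$, we have $\Lambda^iV\cong\Ind_{\mathfrak{S}_i\times\mathfrak{S}_{n-i}}^{\Sn}({\rm sgn}\boxtimes1)$, so Frobenius reciprocity gives
$$\dim\Hom_{\Sn}(\Lambda^iV\otimes E^\lambda,E^\mu)=\sum_{\alpha\in\mathcal{P}(i)}\ \sum_{\beta\in\mathcal{P}(n-i)}c^\lambda_{\alpha,\beta}\,c^\mu_{\alpha',\beta}.$$
In a non-zero term, both $\alpha$ and $\alpha'$ have at most $N$ rows, whence $i\leq N^2$. Conversely, let $i=\min(n,N^2)$. Choose $\alpha\in\mathcal{P}(i)$ inside the $N\times N$ square, and take $\beta=(n-i)$, $\lambda=\alpha+\beta$ and $\mu=\alpha'+\beta$. The corresponding term equals $1$.
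\end{proof}

\subsection{Kostka--Foulkes polynomials}
We denote by $K_{\mu\lambda}(q)$ the Kostka--Foulkes polynomials \cite[III.6]{mac}. We have $K_{\lambda\lambda}(q)=1$, and $K_{\mu\lambda}(q)=0$ unless $\mu\trianglerighteq\lambda$. If $\lambda$ has $m_i$ rows of length $i$, we set
$$b_\lambda(q):=\prod_{i\geq1}(1-q)(1-q^2)\cdots(1-q^{m_i}).$$

\section{The polynomial Yokonuma--Temperley--Lieb algebra}

\subsection{The algebra $A$}
Set $S:=\C[x_1,\ldots,x_n]$ and $R:=S^{\Sn}$. We grade $A=S\rtimes\Sn$ by $\deg x_i=1$ and $\deg w=0$ for $w\in\Sn$. The ring $R$ is a polynomial ring in $n$ variables, it is central in $A$, and $A$ is a free $R$-module of finite rank. Unless otherwise stated, the dimension and the depth of a finitely generated graded $A$-module are taken over $R$. We denote by $*$ the anti-involution of $A$ that fixes each $x_i$ and sends $w$ to $w^{-1}$.

The indecomposable graded projective $A$-modules are, up to shift, the modules $P_\lambda:=A\otimes_{\C\Sn}E^\lambda$. We have
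\begin{equation}\label{proj}
A\cong\bigoplus_{\lambda\in\mathcal{P}(n)}P_\lambda^{\oplus\dim E^\lambda}\qquad\text{and}\qquad\Hom_A(P_\lambda,M)=\Hom_{\Sn}(E^\lambda,M).
\end{equation}

\subsection{Standard modules for $A$}
The \emph{standard module} $\Delta_\lambda$ is the largest quotient of $P_\lambda$ in which every constituent $E^\mu$ satisfies $\mu\trianglerighteq\lambda$. A \emph{standard filtration} is a finite filtration by graded submodules whose sections are shifts of standard modules.

We will use the following results of Kato \cite{ka3} (see also \cite{ka1,ka2}), who writes $\widetilde K_\lambda$ and $K_\lambda$ for our $\Delta_\lambda$ and $\overline\Delta_\lambda$. Part (2) includes the description of the cohomology of Springer fibres in \cite{dp,gp}.

\begin{prop}\label{kato}
Let $\lambda,\mu\in\mathcal{P}(n)$.
\begin{enumerate}
\item The ring $R_\lambda:=\End_A(\Delta_\lambda)$ is a polynomial ring in $\ell(\lambda)$ homogeneous variables $y_1,\ldots,y_{\ell(\lambda)}$ of positive degree, with Hilbert series $1/b_\lambda(q)$. The module $\Delta_\lambda$ is free of finite rank over $R_\lambda$.\smallbreak
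\item Set $\overline\Delta_\lambda:=\Delta_\lambda/\sum_iy_i\Delta_\lambda$. The graded multiplicity of $E^\mu$ in $\overline\Delta_\lambda$ is $K_{\mu\lambda}(q)$. The dual $\Hom_\C(\overline\Delta_\lambda,\C)$, viewed as a left module through $*$, is up to shift the cohomology of the Springer fibre of type $\lambda$. In particular, it is a quotient of the $A$-module $S$.\smallbreak
\item The module $P_\mu$ has a standard filtration in which $\Delta_\lambda$ occurs with graded multiplicity $K_{\mu\lambda}(q)$.
\end{enumerate}
\end{prop}

\subsection{The algebra $B_{n,N}$}

\begin{defn}
For $0\leq N\leq n$, we set $I_N:=A\varepsilon_{N+1}A$ and $B_{n,N}:=A/I_N$.
\end{defn}

We have $A=I_0\supseteq I_1\supseteq\cdots\supseteq I_n=0$. By (\ref{kill}), an $A$-module is a $B_{n,N}$-module exactly when all its constituents $E^\lambda$ satisfy $\ell(\lambda)\leq N$. By (\ref{dom}), this is the case for $\Delta_\lambda$ whenever $\ell(\lambda)\leq N$.

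The quotient $A/\langle x_1^d-1,\ldots,x_n^d-1\rangle$ is ${\rm Y}_{d,n}(1)$. The automorphism of $A$ that fixes $S$ and sends $w$ to ${\rm sgn}(w)w$ takes $6\varepsilon_3$ to $\sum_{w\in\mathfrak{S}_3}w$, the element that defines ${\rm YTL}_{d,n}(1)$. This gives the isomorphism stated in the introduction.

\subsection{A filtration of $B_{n,N}$}

\begin{lem}\label{vanish}
Let $M$ be a $B_{n,N}$-module. If $\ell(\lambda)>N$, then $\Ext_A^i(\Delta_\lambda,M)=0$ for all $i\geq0$.
\end{lem}

\begin{proof}
We use induction along the dominance order. Consider the filtration of $P_\lambda$ given by Proposition \ref{kato}(3). The only graded simple quotient of $P_\lambda$ is $E^\lambda$, so the top section is $\Delta_\lambda$. Hence the kernel $F$ of $P_\lambda\to\Delta_\lambda$ is filtered by shifts of modules $\Delta_\nu$ with $\nu\triangleleft\lambda$. These satisfy $\ell(\nu)>N$, by (\ref{dom}), and so $\Ext_A^i(F,M)=0$ for all $i$. By (\ref{proj}), we also have $\Ext_A^i(P_\lambda,M)=0$ for all $i$. The long exact sequence completes the proof.
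\end{proof}

\begin{prop}\label{layers}
Let $\mu\in\mathcal{P}(n)$ and $1\leq N\leq n$. The module $I_{N-1}P_\mu/I_NP_\mu$ has a standard filtration involving only the $\Delta_\lambda$ with $\ell(\lambda)=N$, each with graded multiplicity $K_{\mu\lambda}(q)$. In particular, the left module $I_{N-1}/I_N$ has a standard filtration involving only these $\Delta_\lambda$.
\end{prop}

\begin{proof}
Start with the filtration of Proposition \ref{kato}(3). Suppose that a shift of $\Delta_\nu$ lies immediately below a shift of $\Delta_\lambda$, with $\ell(\nu)<\ell(\lambda)$. By Lemma \ref{vanish}, we have $\Ext^1_A(\Delta_\lambda,\Delta_\nu)=0$, so the two sections can be exchanged. We may therefore assume that the number of rows decreases weakly from the bottom of the filtration to the top.

For $0\leq k\leq n$, let $F_k$ be the term formed by the sections with more than $k$ rows. Then $P_\mu/F_k$ is a $B_{n,k}$-module, whence $I_kP_\mu\subseteq F_k$. By Lemma \ref{vanish}, the projection of $F_k$ onto the $B_{n,k}$-module $F_k/I_kP_\mu$ is zero. Thus $F_k=I_kP_\mu$. The last assertion follows from (\ref{proj}).
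\end{proof}

Since $I_N$ is filtered by the modules $I_{k-1}/I_k$ with $k>N$, we obtain:

\begin{cor}\label{extI}
For every $B_{n,N}$-module $M$ and every $i\geq0$, we have $\Ext_A^i(I_N,M)=0$.
\end{cor}

\section{Depth and global dimension}

In this section we prove Theorem \ref{T1}. We first set up a duality that will also be needed in Section \ref{secEnd}.

\subsection{Cohen--Macaulay modules and duality}\label{dual}
Let $M$ be a finitely generated graded left $A$-module that is Cohen--Macaulay of dimension $j$. Then $\Ext^i_R(M,R)=0$ for $i\neq n-j$, and
$$M^\vee:=\Ext_R^{n-j}(M,R)$$
is a right $A$-module. We use the same notation for right modules, and we omit grading shifts from now on. The following facts are standard \cite[\S3.3, \S3.6]{bh}. The isomorphisms in them are natural in the $R$-module $M$, and so respect the action of $A$.
\begin{enumerate}
\item[(D1)] The functor $M\mapsto M^\vee$ is exact on Cohen--Macaulay modules of dimension $j$, it preserves this class, and $M^{\vee\vee}\cong M$.\smallbreak
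\item[(D2)] If $R$ acts on $M$ through a Cohen--Macaulay quotient $Z$ of dimension $j$, then $M^\vee\cong\Hom_Z(M,\omega_Z)$, where $\omega_Z:=\Ext_R^{n-j}(Z,R)$.\smallbreak
\item[(D3)] If $j=0$, then $M^\vee\cong\Hom_\C(M,\C)$.
\end{enumerate}

\begin{lem}\label{drop}
Let $0\to M'\to M\to M''\to0$ be an exact sequence of non-zero finitely generated graded $A$-modules. Suppose that $M'$ and $M$ are Cohen--Macaulay of dimension $j+1$, and that $\dim M''\leq j$. Then $M''$ is Cohen--Macaulay of dimension $j$, and there is an exact sequence
$$0\to M^\vee\to M'^{\vee}\to M''^{\vee}\to0.$$
\end{lem}

\begin{proof}
The depth lemma gives ${\rm depth}\,M''\geq j$, which proves the first claim. The sequence consists of the non-zero terms in the long exact sequence for $\Ext_R(-,R)$.
\end{proof}

\subsection{The depth of $B_{n,N}$}

\begin{lem}\label{stdCM}
For $0\leq i\leq\ell(\lambda)$, the module $\Delta_\lambda/(y_1\Delta_\lambda+\cdots+y_i\Delta_\lambda)$ is Cohen--Macaulay of dimension $\ell(\lambda)-i$.
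\end{lem}

\begin{proof}
The action of $R$ on $\Delta_\lambda$ defines a graded homomorphism $R\to R_\lambda$. It is finite, because $R_\lambda$ is contained in the finitely generated $R$-module $\End_R(\Delta_\lambda)$. Depth and dimension can therefore be computed over $R_\lambda$, where the claim follows from Proposition \ref{kato}(1).
\end{proof}

\begin{prop}\label{CM}
For $1\leq N\leq n$, the module $B_{n,N}$ is Cohen--Macaulay of dimension $N$. If $N<n$, then $B_{n,N}^\vee$ is a quotient of $(I_N/I_{N+1})^\vee$.
\end{prop}

\begin{proof}
We argue by descending induction on $N$. The module $B_{n,n}=A$ is free over $R$. For $N<n$, consider the exact sequence of left modules
$$0\to I_N/I_{N+1}\to B_{n,N+1}\to B_{n,N}\to0.$$
By Proposition \ref{layers} and Lemma \ref{stdCM}, the first term is Cohen--Macaulay of dimension $N+1$, and the last term has dimension $N$. The middle term is Cohen--Macaulay of dimension $N+1$ by induction. We conclude by Lemma \ref{drop}.
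\end{proof}

\subsection{The global dimension of $B_{n,N}$}

\begin{prop}\label{gldim}
For all $B_{n,N}$-modules $M,M'$ and all $i\geq0$, we have $\Ext^i_{B_{n,N}}(M,M')\cong\Ext^i_A(M,M')$. These groups vanish for $i>\min(n,N^2)$, and they are not all zero for $i=\min(n,N^2)$.
\end{prop}

\begin{proof}
By Corollary \ref{extI}, we have $\Ext^i_A(B_{n,N},M')=0$ for $i>0$. A free $B_{n,N}$-resolution of $M$ thus consists of modules that are acyclic for $\Hom_A(-,M')$, and so it computes both extension groups.

Now tensor the Koszul resolution of the $S$-bimodule $S$ with $M$ over $S$. This gives a projective $A$-resolution of $M$ with terms $S\otimes\Lambda^iV\otimes M=A\otimes_{\C\Sn}(\Lambda^iV\otimes M)$. Hence $\Ext^\bullet_A(M,M')$ is the cohomology of a complex with terms
$$\Hom_{\Sn}(\Lambda^iV\otimes M,M').$$
By Lemma \ref{wedge}, these terms are zero for $i>\min(n,N^2)$. If $M=E^\lambda$ and $M'=E^\mu$, with all the $x_j$ acting by zero, then the differentials vanish. So the last claim also follows from Lemma \ref{wedge}.
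\end{proof}

Propositions \ref{CM} and \ref{gldim} together give:

\begin{thm}\label{T1}
Let $1\leq N\leq n$. The algebra $B_{n,N}$ is a Cohen--Macaulay $R$-module of dimension $N$. Extension groups of $B_{n,N}$-modules are the same over $B_{n,N}$ and over $A$, and the global dimension of $B_{n,N}$ is $\min(n,N^2)$.
\end{thm}

\section{Graded dimension of the polynomial Yokonuma--Temperley--Lieb algebra}

\begin{prop}\label{hilb}
The graded multiplicity of $E^\lambda$ in $P_\mu/I_NP_\mu$ is
$\sum_{\nu\in\mathcal{P}_N(n)}K_{\lambda\nu}(q)K_{\mu\nu}(q)/b_\nu(q)$.
Consequently, the graded dimension of $B_{n,N}$ is
$$\dim_qB_{n,N}=\sum_{\nu\in\mathcal{P}_N(n)}\frac{h_\nu(q)^2}{b_\nu(q)},\qquad\text{where}\quad h_\nu(q):=\sum_{\lambda\in\mathcal{P}(n)}\dim(E^\lambda)\,K_{\lambda\nu}(q).$$
\end{prop}

\begin{proof}
By Proposition \ref{kato}(1) and (2), the graded multiplicity of $E^\lambda$ in $\Delta_\nu$ is $K_{\lambda\nu}(q)/b_\nu(q)$. It remains to apply Proposition \ref{layers} and (\ref{proj}).
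\end{proof}

\begin{exmp}
Let $N=2$ and $n\geq3$, and let $C_n$ be the $n$-th Catalan number. We have
$$h_{(n-k,k)}(q)=\sum_{j=0}^k\left(\binom nj-\binom n{j-1}\right)q^{k-j}.$$
The constant term of $\dim_qB_{n,2}$ is $C_n$, and
$$\lim_{q\to1}\,(1-q)^2\dim_qB_{n,2}=\frac12\sum_{k=1}^{n-1}\binom nk^2=\frac{n+1}2\,C_n-1.$$
This number is also the coefficient of $d^2$ in the formula of \cite{cp} for the dimension of ${\rm YTL}_{d,n}(u)$.
\end{exmp}

\section{The algebra $B_{n,N}$ as an endomorphism ring}\label{secEnd}

From now on, we assume that $1\leq N<n$, and we write $B:=B_{n,N}$ and $Z:=eBe$. We first identify $Be$ and $Z$. We then show that the modules killed by $e$ have small support, and that $B^\vee$ is generated by invariants. Theorem \ref{T2} will follow from these three facts.

\subsection{The coordinate rings of $X_{n,N}$ and $D_{n,N}$}
The modules $Be$, $eB$ and $Z$ are non-zero direct summands of the $R$-module $B$. They are therefore Cohen--Macaulay of dimension $N$. The next statement amounts to the known fact that Vandermonde ideals are radical (see \cite{wy}), which is quickly recovered here.

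\begin{prop}\label{coord}
We have $Be\cong\C[X_{n,N}]$ as $A$-modules, and $Z\cong\C[D_{n,N}]$ as quotients of $R$.
\end{prop}

\begin{proof}
The map $f\mapsto fe$ identifies $S$ with $Ae$ and $R$ with $eAe$. It identifies $Be$ with $S/\mathfrak{a}$, where $\mathfrak{a}=A\varepsilon_{N+1}S$. The space $\varepsilon_{N+1}S$ consists of the polynomials that are antisymmetric in $x_1,\ldots,x_{N+1}$. So $\mathfrak{a}$ is the ideal generated by the products
$$\prod_{i,j\in J,\ i<j}(x_i-x_j)\qquad\text{for }J\subseteq\{1,\ldots,n\}\text{ with }|J|=N+1,$$
and its zero set is $X_{n,N}$.

The points with exactly $N$ distinct coordinates are dense in $X_{n,N}$. Let $p$ be such a point, and suppose that $p_i=p_j$ with $i\neq j$. Let $J$ consist of $i$, $j$ and one index for each of the other $N-1$ values. The corresponding generator of $\mathfrak{a}$ is $x_i-x_j$ times a function that does not vanish at $p$. Thus, near $p$, the ideal $\mathfrak{a}$ is the ideal of the unique linear component of $X_{n,N}$ through $p$. The ring $S/\mathfrak{a}$ is therefore generically reduced. As it is Cohen--Macaulay, it is reduced. Taking invariants gives the second claim.
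\end{proof}

\subsection{Modules without invariants}

\begin{lem}\label{small}
If $T$ is a finitely generated $B$-module with $eT=0$, then $\dim T<N$.
\end{lem}

\begin{proof}
Let $p\in\C^n$ be a point in the support of $T$ over $S$, with maximal ideal $\mathfrak{m}_p$, and suppose that $p$ has $j$ distinct coordinates. The stabiliser of $p$ is a product of $j$ symmetric groups. Let $E^{\lambda^{(1)}}\boxtimes\cdots\boxtimes E^{\lambda^{(j)}}$ be a constituent of the non-zero representation $T/\mathfrak{m}_pT$.

By the Chinese remainder theorem, $T$ surjects onto the direct sum of its fibres over the orbit of $p$. This sum is the representation of $\Sn$ induced from $T/\mathfrak{m}_pT$. By Lemma \ref{rows}, we must have
$$j\leq\sum_i\ell(\lambda^{(i)})\leq N.$$
If $j=N$, then every $\lambda^{(i)}$ has one row, and the induced representation contains the trivial one. This contradicts $eT=0$. So $j<N$, and the support of $T$ lies in a finite union of subspaces of dimension less than $N$.
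\end{proof}

\subsection{Generators for the dual of $B_{n,N}$}

\begin{defn}
A right $A$-module $M$ is called \emph{spherical} if $M=MeA$.
\end{defn}

This condition says that $M\otimes_AA/AeA=0$. It therefore passes to quotients and to extensions.

\begin{lem}\label{sph}
For every $\lambda\in\mathcal{P}(n)$, the module $\Delta_\lambda^\vee$ is spherical.
\end{lem}

\begin{proof}
Set $M_i:=\Delta_\lambda/(y_1\Delta_\lambda+\cdots+y_i\Delta_\lambda)$. We prove that $M_i^\vee$ is spherical by descending induction on $i$. For $i=\ell(\lambda)$, we have $M_i^\vee\cong\Hom_\C(\overline\Delta_\lambda,\C)$ by (D3). By Proposition \ref{kato}(2), this module is generated by the image of the invariant element $1\in S$.

Now suppose that $i\geq1$ and that $M_i^\vee$ is spherical. By Lemma \ref{stdCM}, we can apply Lemma \ref{drop} to
$$0\to M_{i-1}\xrightarrow{\ y_i\ }M_{i-1}\to M_i\to0.$$
We find that $M_i^\vee$ is the cokernel of the endomorphism $y_i^\vee$ of $M_{i-1}^\vee$. Hence $y_i^\vee$ acts surjectively on $M_{i-1}^\vee\otimes_AA/AeA$. The grading of this module is bounded below, while $y_i^\vee$ has positive degree. So the module is zero.
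\end{proof}

\begin{prop}\label{key}
The module $B^\vee$ is spherical.
\end{prop}

\begin{proof}
By Proposition \ref{layers} and (D1), the module $(I_N/I_{N+1})^\vee$ is filtered by modules $\Delta_\lambda^\vee$ with $\ell(\lambda)=N+1$. It is spherical by Lemma \ref{sph}. Since $N<n$, Proposition \ref{CM} shows that $B^\vee$ is one of its quotients.
\end{proof}

\subsection{A noncommutative resolution of $D_{n,N}$}
For a left $B$-module $M$, set $\Phi(M):=\Hom_Z(eB,eM)$. The functor $\Phi$ is left exact, and we have a natural map
$$\eta_M:M\to\Phi(M),\qquad m\mapsto(a\mapsto am).$$

\begin{lem}\label{eta}
We have the following:
\begin{enumerate}
\item If $M$ is Cohen--Macaulay of dimension $N$, then $\eta_M$ is injective.\smallbreak
\item If $Q:=(eB)^\vee$, then $\eta_Q$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The kernel $\{m\in M\mid eBm=0\}$ is a submodule killed by $e$, so it has dimension less than $N$ by Lemma \ref{small}. A Cohen--Macaulay module has no non-zero submodule of smaller dimension.

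(2) By (D2), we have $Q\cong\Hom_Z(eB,\omega_Z)$, with the action $(bf)(a)=f(ab)$. Evaluation at $e$ identifies $eQ=\Hom_Z(eBe,\omega_Z)$ with $\omega_Z$, and hence $\Phi(Q)$ with $Q$. For $a\in eB$, we have $(af)(e)=f(a)$. So $\eta_Q$ becomes the identity map.
\end{proof}

We can now prove the central result of the paper.

\begin{thm}\label{T2}
Let $1\leq N<n$. The action of $A$ on $\C[X_{n,N}]$ induces an isomorphism
$$B_{n,N}\cong\End_{\C[D_{n,N}]}\big(\C[X_{n,N}]\big).$$
Thus $B_{n,N}$ is a noncommutative resolution of $\C[D_{n,N}]$.
\end{thm}

\begin{proof}
By Proposition \ref{key}, the right $B$-module $B^\vee$ is generated by finitely many homogeneous elements fixed by $e$. So there is an exact sequence of graded right $B$-modules
$$0\to L\to(eB)^{\oplus r}\to B^\vee\to0.$$
The last two terms are Cohen--Macaulay of dimension $N$. By the depth lemma, so is $L$, unless it is zero. We dualise with the help of (D1), and obtain a commutative diagram with exact rows:
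$$\begin{CD}
0@>>>B@>>>Q^{\oplus r}@>>>L^\vee\\
@.@VV{\eta_B}V@VV{\eta_Q^{\oplus r}}V@VV{\eta_{L^\vee}}V\\
0@>>>\Phi(B)@>>>\Phi(Q)^{\oplus r}@>>>\Phi(L^\vee).
\end{CD}$$
By Lemma \ref{eta}, the middle vertical map is bijective and the right one is injective. Hence $\eta_B$ is bijective.

This means that every $Z$-endomorphism of $eB$ is right multiplication by a unique element of $B$. The anti-involution $*$ preserves $I_N$, and fixes $e$ and every element of $R$. Applying it, we see that left multiplication gives an isomorphism $B\cong\End_Z(Be)$. Proposition \ref{coord} puts this in the stated form. Finally, $Be$ is a faithful $Z$-module because it contains $Z$, and $B$ has finite global dimension by Theorem \ref{T1}.
\end{proof}

For $\lambda\in\mathcal{P}_N(n)$, set $M_\lambda:=\Hom_{\Sn}(E^\lambda,\C[X_{n,N}])$. As a $\C[D_{n,N}]$-module, $\C[X_{n,N}]$ is the direct sum of the $M_\lambda$, each taken $\dim E^\lambda$ times.

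\begin{cor}\label{mckay}
The $\C[D_{n,N}]$-modules $M_\lambda$, for $\lambda\in\mathcal{P}_N(n)$, are maximal Cohen--Macaulay, indecomposable and pairwise non-isomorphic. Moreover,
$$\dim_q\Hom_{\C[D_{n,N}]}(M_\mu,M_\lambda)=\sum_{\nu\in\mathcal{P}_N(n)}\frac{K_{\lambda\nu}(q)K_{\mu\nu}(q)}{b_\nu(q)}.$$
\end{cor}

\begin{proof}
Let $f_\lambda\in\C\Sn$ be a primitive idempotent with $\C\Sn f_\lambda\cong E^\lambda$. Then $M_\lambda\cong f_\lambda Be$ is a direct summand of the Cohen--Macaulay module $Be$. By Theorem \ref{T2}, we have $\Hom_Z(M_\mu,M_\lambda)\cong f_\lambda Bf_\mu$, and the formula follows from Proposition \ref{hilb}.

The degree zero part of $B$ is $B_0=\prod_{\lambda\in\mathcal{P}_N(n)}\End_\C(E^\lambda)$. So $f_\lambda Bf_\lambda$ is non-negatively graded with $\C$ in degree zero. Such a ring is non-zero and has no idempotents other than $0$ and $1$, so $M_\lambda$ is indecomposable. If $M_\lambda\cong M_\mu$, then $f_\lambda\in Bf_\mu B$. Projecting to $B_0$ gives $\lambda=\mu$.
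\end{proof}

Theorem \ref{T2} also gives a form of Schur--Weyl duality. For a complex $N\times N$ matrix $Y$, let $\rho_Y$ be the representation of $A$ on $(\C^N)^{\otimes n}$ in which $\Sn$ permutes the factors and $x_i$ acts by $Y$ on the $i$-th factor.

\begin{cor}
We have $I_N=\bigcap_Y\operatorname{Ker}\rho_Y$.
\end{cor}

\begin{proof}
Since $\Lambda^{N+1}\C^N=0$, each $\rho_Y$ kills $I_N$. If $Y$ is diagonal with distinct entries $a_1,\ldots,a_N$, then $\rho_Y$ is the representation of $A$ on the functions on $\{a_1,\ldots,a_N\}^n$. These finite sets cover $X_{n,N}$. An element of the intersection therefore acts by zero on $\C[X_{n,N}]$, and lies in $I_N$ by Theorem \ref{T2}.
\end{proof}

\section{Deformation to the degenerate affine Hecke algebra}

\subsection{A flat deformation of $B_{n,N}$}
Let $s_i$ be the transposition $(i,i+1)$, and let $h$ be a central variable of degree $1$. Let $\widetilde A$ be the graded algebra generated by $S[h]$ and $\C\Sn$, subject to
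$$s_ix_{i+1}=x_is_i+h\qquad\text{and}\qquad s_ix_j=x_js_i\quad\text{for }j\neq i,i+1.$$
The quotient $\mathbf{H}:=\widetilde A/\langle h-1\rangle$ is the \emph{degenerate affine Hecke algebra}. By its basis theorem, multiplication gives a linear isomorphism $S[h]\otimes\C\Sn\cong\widetilde A$, and the centre of $\mathbf{H}$ is $R$ \cite[Chapter 3]{kl}. We filter $\mathbf{H}$ by the degree in the $x_i$, so that $\gr\mathbf{H}=\widetilde A/\langle h\rangle=A$. We give
$$\mathbf{B}:=\mathbf{H}/\mathbf{H}\varepsilon_{N+1}\mathbf{H}$$
the quotient filtration.

\begin{prop}\label{flat}
We have $\gr\mathbf{B}\cong B$.
\end{prop}

\begin{proof}
Set $\widetilde I:=\widetilde A\varepsilon_{N+1}\widetilde A$, and let $T$ be the kernel of multiplication by $h$ on $\widetilde A/\widetilde I$. It is enough to show that $T=0$, since $\widetilde A/\widetilde I$ is then the Rees algebra of $\mathbf{B}$. The snake lemma gives an exact sequence of $A$-modules
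$$0\to T\to\widetilde I/h\widetilde I\to I_N\to0.$$
As $T$ is a $B$-module, this sequence splits by Corollary \ref{extI}. So $T$ is a quotient of $\widetilde I/h\widetilde I$. The ideal $\widetilde I$ is generated by an idempotent, whence $\widetilde I^{\,2}=\widetilde I$. We deduce that $T=I_NT=0$.
\end{proof}

\subsection{A flat deformation of $D_{n,N}$}
A \emph{string} is a sequence $(a,a+1,\ldots,a+k-1)$ with $a\in\C$ and $k\geq1$. Let $\mathbf{X}\subseteq\C^n$ be the set of points whose coordinates can be arranged into $N$ strings, and set $\mathbf{D}:=\mathbf{X}/\Sn$. The set $\mathbf{X}$ is a finite union of affine subspaces, and it contains a translate of each component of $X_{n,N}$.

\begin{prop}\label{defcentre}
We have $e\mathbf{B}e\cong\C[\mathbf{D}]$.
\end{prop}

\begin{proof}
Since $eAe=Re$, the map $f\mapsto fe$ is an isomorphism of filtered algebras from $R$ to $e\mathbf{H}e$. Thus $e\mathbf{B}e=R/\mathfrak{b}$ for some ideal $\mathfrak{b}$. By Propositions \ref{flat} and \ref{coord}, the ideal $\gr\mathfrak{b}$ consists of the symmetric polynomials that vanish on $X_{n,N}$. Let $\mathfrak{c}$ be the ideal of those that vanish on $\mathbf{X}$.

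Let $p$ be a concatenation of $N$ strings, of lengths $\nu_1,\ldots,\nu_N$. The subalgebra of $\mathbf{H}$ generated by $S$ and $\mathfrak{S}_{\nu_1}\times\cdots\times\mathfrak{S}_{\nu_N}$ has a character that is trivial on the group and sends $x_i$ to $p_i$. The induced $\mathbf{H}$-module restricts to the permutation representation of $\Sn$ on the cosets of this group. By Lemma \ref{rows}, it is a $\mathbf{B}$-module. It has a non-zero invariant vector, and $R$ acts on it by evaluation at $p$. Hence $\mathfrak{b}\subseteq\mathfrak{c}$.

If a polynomial vanishes on an affine subspace, then its top-degree part vanishes on the parallel linear subspace. So $\gr\mathfrak{c}\subseteq\gr\mathfrak{b}$, and we conclude that $\mathfrak{b}=\mathfrak{c}$.
\end{proof}

\begin{thm}\label{T3}
Let $1\leq N<n$. We have $\mathbf{B}\cong\End_{\C[\mathbf{D}]}(\mathbf{B}e)$. This algebra is a noncommutative resolution of $\C[\mathbf{D}]$, of global dimension at most $\min(n,N^2)$, and it is maximal Cohen--Macaulay over $\C[\mathbf{D}]$.
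\end{thm}

\begin{proof}
The idempotent $e$ has degree zero, so Proposition \ref{flat} gives $\gr(\mathbf{B}e)=Be$ and $\gr(e\mathbf{B}e)=Z$. Since $B$ acts faithfully on $Be$, the algebra $\mathbf{B}$ acts faithfully on $\mathbf{B}e$.

Let $\varphi$ be an endomorphism of $\mathbf{B}e$ over $e\mathbf{B}e$. By lifting a finite set of homogeneous generators of $Be$ over $Z$, we see that $\varphi$ raises the filtration degree by at most some integer $k$. It then induces a $Z$-endomorphism of $Be$ of degree $k$, which comes from an element of $B$ of degree $k$ by Theorem \ref{T2}. Subtracting a lift of this element from $\varphi$ replaces $k$ by $k-1$. For $k<0$ there is nothing to subtract. So, after finitely many subtractions, we reach a map that lowers degrees by arbitrarily large amounts, and such a map is zero. Together with Proposition \ref{defcentre}, this proves the isomorphism.

The global dimension of $\mathbf{B}$ is at most that of $\gr\mathbf{B}$ \cite[\S7.6]{mr}, which is $\min(n,N^2)$. Finally, let $f_1,\ldots,f_N\in R$ be a homogeneous system of parameters for $B$. By Theorem \ref{T1}, the module $B$ has a finite homogeneous basis over $\C[f_1,\ldots,f_N]$. Any lift of it is a basis of $\mathbf{B}$ over the same ring, and so $\mathbf{B}$ is maximal Cohen--Macaulay.
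\end{proof}

\end{document}
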